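\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}
\newcommand{\cprob}{\stackrel{\mathrm P}{\longrightarrow}}
\newcommand{\PR}{\operatorname{PR}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds for Bayesian variable selection\\ with shrinking and diffusing priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much signal is needed for the Gaussian spike and slab posterior of Narisetty and He to concentrate on the true model, when $s$ out of $p$ covariates are active. With suitable prior parameters, an identifiability margin of $(1+\eps)(\sqrt{2\log p}+\sqrt{2\log s})^2$ per omitted covariate suffices for general correlated designs. No method can do with a smaller constant, even for orthogonal designs. The true model may grow, the error variance may be unknown, and the model space is not truncated. For Gaussian random designs we also treat sample sizes below $s\log p$. We find the minimax sample size for exact selection, with its constant, for all $s=o(p)$ and all signal strengths. When also $s=o(n)$, we find the exact threshold of the posterior, and thereby identify when it is optimal and when no choice of its parameters is.
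\end{abstract}

\section{Introduction}

Consider a linear regression with $n$ observations and $p$ covariates, of which $s$ are active. A Bayesian variable selection method is called strongly selection consistent if the posterior probability of the true model converges to one. Narisetty and He (2014), abbreviated NH below, proved this property for the Gaussian spike and slab prior of George and McCulloch (1993) by letting the spike shrink and the slab diffuse. They allow $\log p=o(n)$, keep $s$ fixed, and bound the nonzero sparse eigenvalues of the design from below. Every model of moderate size that omits an active covariate must miss the regression function by a squared distance of more than $5(1+\delta)\sigma^2s\log(\sqrt n\vee p)$. When $\sigma^2$ is unknown, models whose dimension exceeds a multiple of $n/\log p$ are excluded.

Strong selection consistency with growing $s$ has since been established for several priors; see Arias-Castro and Lounici (2014), Castillo, Schmidt-Hieber and van der Vaart (2015), Yang, Wainwright and Jordan (2016) and Rossell (2022). Jiang and Sun (2019) treated general spike and slab priors, including Gaussian ones, with unknown variance and coefficients of order at least $\sqrt{s\log p/n}$. For $L_0$ methods, Shen, Pan and Zhu (2012), Guo, Zhu and Fan (2020) and Roy, Tewari and Zhu (2023) showed that the relevant quantity is an identifiability margin per omitted covariate, and that a margin of order $\log p$ is enough. The best of these results give the right order, but not the right constant. For orthogonal designs the exact threshold is known to be $(\sqrt{2\log p}+\sqrt{2\log s})^2$ [Genovese et al.\ (2012), Butucea et al.\ (2018)]. For general designs and known variance, Rognon-Vael, Rossell and Zwiernik (2025) state a sufficient condition of this shape, with a constant at least six times as large.

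For designs with independent Gaussian entries, the order of the minimax sample size was studied by Wainwright (2009), Wang, Wainwright and Ramchandran (2010) and Rahnama Rad (2011); Gao and Aragam (2025) allow dependent covariates. Ndaoud and Tsybakov (2020) review the independent case and list the phase transition for coefficients above the noise level as open. Exact constants are available in special regimes, such as fixed $s$ [Jin, Kim and Rao (2011)], certain scalings with a known distribution of the coefficients [Scarlett and Cevher (2017)], and $s=O(\log p)$ with $n$ a power of $p$ [Roy, Tewari and Zhu (2022)].

This paper makes three contributions. First, the posterior of NH attains the orthogonal constant for general designs, so that correlation costs nothing beyond its effect on the margin. With known variance there is no restriction on $(n,p,s)$, and with unknown variance we need $s\log p=o(n)$. Second, the truncation of the model space in the theorem of NH is unnecessary under their conditions and a mild bound on the coefficients. Third, for Gaussian designs and coefficients of size at least $a\sigma$, the minimax sample size is
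\[
s+(1+o(1))\max\left\{\frac{2(\sqrt{\log p}+\sqrt{\log s})^2}{a^2},\ \frac{2s\log(p/s)}{\log(1+sa^2)}\right\}
\]
for all $s=o(p)$ and all $a$. This answers the question of Ndaoud and Tsybakov for sublinear sparsity. When $s=o(n)$, the threshold of the best tuned posterior is given by the same formula with $\log p$ in place of $\log(p/s)$.

The rest of the paper is arranged as follows. Section~\ref{model} describes the model and the prior parameters. Section~\ref{ortho} explains the form of the threshold through orthogonal designs. Section~\ref{main} contains the results for general designs, and Section~\ref{gauss} those for Gaussian designs. The conditions are discussed in Section~\ref{disc}, and Section~\ref{concl} concludes. Proofs are collected in Section~\ref{proofs}.

\section{The model}\label{model}

Let $Y$ be the $n\times1$ response and $X$ the $n\times p$ design matrix. The working model is that of NH:
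\begin{equation}\label{work}
\begin{gathered}
Y\mid(X,\beta,\sigma^2)\sim N(X\beta,\sigma^2I),\qquad
\beta_i\mid(\sigma^2,Z_i)\sim N(0,\sigma^2\tau_{Z_i}^2),\\
P(Z_i=1)=1-P(Z_i=0)=q,\qquad \sigma^2\sim\operatorname{IG}(\alpha_1,\alpha_2),
\end{gathered}
\end{equation}
independently over $i$. We allow $\tau_0=0$. The data are generated as
\[
Y=\mu+b+\sigma_*\zeta,\qquad \mu=X_t\beta_t^*,\qquad \zeta\sim N(0,I),
\]
where $t$ is the true model and the nonrandom vector $b$ is the contribution of the inactive covariates. Limits are taken along a sequence of problems with $p\to\infty$, in which $\sigma_*,\alpha_1,\alpha_2>0$ are fixed. The design is nonrandom and $s=|t|$, except in Section~\ref{gauss} and its proofs.

\medskip\noindent\textit{Models}: A model $k$, like $Z$, is identified with a subset of $\{1,\dots,p\}$. With every $k$ we associate
\[
A=k\cap t,\quad B=t\setminus k,\quad C=k\setminus t,\qquad m=|B|,\quad l=|C|,\quad j=l+m .
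\]

\noindent\textit{Projections}: $P_k$ is the projection onto the column space of $X_k$, and $\RSS_k=\|(I-P_k)Y\|^2$.

\noindent\textit{Matrices}: Inequalities between matrices are in the positive semidefinite order. We put
\[
\tau^2=\tau_1^2-\tau_0^2,\qquad \Sigma_k=I+\tau_0^2XX'+\tau^2X_kX_k',\qquad R_k=Y'\Sigma_k^{-1}Y .
\]

\noindent\textit{Posterior ratios}: With $\rho=q/(1-q)$, the ratio of the posterior probabilities of $k$ and $t$ is
\begin{equation}\label{pr}
\PR(k,t)=\rho^{|k|-|t|}\left(\frac{\det\Sigma_t}{\det\Sigma_k}\right)^{1/2}\frac{\ell(R_k)}{\ell(R_t)} .
\end{equation}
Here $\ell(x)=e^{-x/(2\sigma_*^2)}$ if $\sigma^2$ is fixed at $\sigma_*^2$, and $\ell(x)=(2\alpha_2+x)^{-n/2-\alpha_1}$ under the inverse Gamma prior.

\subsection{Prior parameters}

Let $L=\max_i\|X_i\|$. The prior enters our results through
\[
\xi=\tau_0^2\|X\|_{\mathrm{op}}^2,\qquad
\lambda=2\log(1/\rho)+\log(1+\tau_1^2L^2),\qquad
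d_C=\det\{I+\tau_1^2X_C'(I-P_t)X_C\}.
\]
The number $\xi$ measures the width of the spike. The number $\lambda$ is the largest penalty that the posterior charges for one covariate, on the scale of $\RSS/\sigma_*^2$. The determinant $d_C\ge1$ measures the additional penalty that the slab places on a set $C$ of inactive covariates.

For $0<\gamma\le1$, two choices are of special interest:
\[
\text{(A)}\quad \rho=p^{-1-\gamma},\ \ \tau_1^2=p^\gamma/L^2;
\qquad\qquad
\text{(B)}\quad \rho=np^{-1-\gamma/2},\ \ \tau_1^2=np^\gamma .
\]
Under (A), $\lambda=(2+3\gamma)\log p+o(1)$. Under (B) with $L^2=n$, $\lambda=(2+2\gamma)\log p+o(1)$. Neither choice depends on $s$ or $\beta^*$. Choice (A) will need no eigenvalue condition, while (B) accommodates large coefficients.

\section{Orthogonal design}\label{ortho}

Suppose that $X'X=nI$, $b=0$, $\tau_0=0$, $n\tau_1^2\to\infty$, and that $\sigma_*=1$ is known. Let $s\le p/2$ and let every active coefficient equal $a$. The $Z_i$ are then independent given $Y$, with odds
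\[
\frac{P(Z_i=1\mid Y)}{P(Z_i=0\mid Y)}=\exp\left\{\frac12\left(\frac{n\tau_1^2}{1+n\tau_1^2}\,z_i^2-\lambda\right)\right\},\qquad z_i=\frac{X_i'Y}{\sqrt n}.
\]
Up to $o_P(\sqrt{\log p})$, the largest inactive $z_i$ is $\sqrt{2\log p}$ and the smallest active $z_i$ is $a\sqrt n-\sqrt{2\log s}$. Strong selection consistency therefore requires
\begin{equation}\label{orth}
\lambda\ge(2-o(1))\log p\qquad\text{and}\qquad na^2\ge(1-o(1))\bigl(\sqrt\lambda+\sqrt{2\log s}\bigr)^2 .
\end{equation}
Moreover, if $t$ is uniform among the models of size $s$, the best of all selectors picks the $s$ largest $z_i$. Hence no method is consistent when $na^2\le(1-\eps)(\sqrt{2\log p}+\sqrt{2\log s})^2$. We show next that the analogue of \eqref{orth} is sufficient for general designs.

\section{Main results}\label{main}

\subsection{Conditions}

Fix $\delta,\eps\in(0,1)$.

\begin{condition}[Prior parameters]\label{c1}
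$\xi\to0$, $\tau_0^2\le\tau_1^2/2$ and $\lambda\ge2\log p$.
\end{condition}

\begin{condition}[Penalty on inactive covariates, up to size $M$]\label{c2}
For every $C\subset t^c$ with $|C|\le M$,
\begin{equation}\label{pen}
\rho^{|C|}d_C^{-1/2}\le(pe^{\delta\lambda})^{-|C|}.
\end{equation}
\end{condition}

Since $d_C\ge1$, this holds for every design and every $M$ as soon as $\rho\le p^{-1}e^{-\delta\lambda}$.

\begin{condition}[True model]\label{c3}
$s\ge1$ and $\|\beta_t^*\|^2/\tau_1^2+\|b\|^2=o(\lambda)$.
\end{condition}

Define the identifiability margin
\[
\Gamma(K)=\min\left\{\frac{\|(I-P_k)\mu\|^2}{\sigma_*^2\,|t\setminus k|}:\ k\not\supset t,\ |k\setminus t|\le K|t\setminus k|\right\}.
\]

\begin{condition}[Identifiability]\label{c4}
$\Gamma(K)\ge(1+\eps)\bigl(\sqrt\lambda+\sqrt{2\log s}\bigr)^2$.
\end{condition}

\subsection{Results for fixed $\sigma^2$}

We start with an elementary bound on the posterior ratio.

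\begin{lemma}\label{basic}
If $\xi\le1$ and $\tau_0^2\le\tau_1^2/2$, then for every model $k$ and every $u\in\mathbb R^{|k|}$,
\begin{gather*}
\PR(k,t)\le e^{\lambda m/2}(2\rho)^ld_C^{-1/2}\,\ell(R_k)/\ell(R_t),\\
\RSS_k/(1+\xi)\le R_k\le\|Y-X_ku\|^2+2\|u\|^2/\tau_1^2 .
\end{gather*}
\end{lemma}

\begin{theorem}\label{fixed}
There is a constant $K=K(\delta,\eps)$ such that, under Conditions \ref{c1}--\ref{c4} with $M=p$,
\[
P(Z=t\mid Y,\sigma^2=\sigma_*^2)\cprob1 .
\]
\end{theorem}

\begin{remark}
No relation between $n$, $p$ and $s$ is assumed. In the setting of Section~\ref{ortho}, $\Gamma(K)=na^2$ for every $K$. By \eqref{orth}, the factor $1+\eps$ in Condition~\ref{c4} cannot be replaced by $1-\eps$.
\end{remark}

A union bound over models does not give this constant, because the inactive covariates in a model may fit the noise and replace the omitted signal at the same time. The proof separates these two effects. For each omitted set $B$, we first add inactive covariates until no further ones help much. This leaves a residual that depends on $B$ only and is nearly orthogonal to every small set of inactive covariates. A conditioning argument then bounds $\sum_k\PR(k,t)$ by the product of a sum over $B$ and a sum over $C$, as in the orthogonal case.

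\subsection{Results with prior on $\sigma^2$}

When $\sigma^2$ is unknown, large models can fit the data almost perfectly. The next lemma shows that the posterior discards them without any truncation.

\begin{lemma}[Large models]\label{large}
Assume Condition~\ref{c1}, $n\to\infty$, $\rho p=o(n)$ and $\|\beta_t^*\|^2/\tau_1^2+\|b\|^2=o(n)$. Let $M\le n-s$ be a positive integer with $s=o(M)$ and $n=O(M\lambda)$. Let $\mathcal C$ be the family of sets $C\subset t^c$ of size $M$ that satisfy \eqref{pen}. Then
\[
P(Z\supset C\text{ for some }C\in\mathcal C\mid Y)\cprob0 .
\]
\end{lemma}

\begin{theorem}\label{unknown}
Let $K$ be as in Theorem~\ref{fixed}. Assume Conditions \ref{c1}--\ref{c4} with $M=cn/\lambda$ for some fixed $c>0$. If $s\lambda=o(n)$ and $\rho p=o(n)$, then under model \eqref{work}, $P(Z=t\mid Y)\cprob1$.
\end{theorem}

With the priors (A) and (B), the theorem reaches the lower bound of Section~\ref{ortho}.

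\begin{corollary}\label{sharp}
For every $\eps>0$ there are $\gamma$ and $K$ with the following property. Suppose that $s\log p=o(n)$, that Conditions \ref{c1} and \ref{c3} hold, and that
\[
\Gamma(K)\ge(1+\eps)\bigl(\sqrt{2\log p}+\sqrt{2\log s}\bigr)^2 .
\]
Then $P(Z=t\mid Y)\cprob1$ under prior \textup{(A)}, whatever the design. The same holds under prior \textup{(B)} if $L^2=n$ and, for some fixed $c>0$, $X_k'X_k/n\ge p^{-\gamma}I$ whenever $|k|\le cn/\log p$.
\end{corollary}

\begin{proof}
In both cases $\lambda\le(2+4\gamma)\log p$ for large $p$, and $\rho p=o(n)$. Under (A), \eqref{pen} holds with $\delta=\gamma/10$ because $d_C\ge1$. Under (B) it holds with the same $\delta$ when $s+|C|\le cn/\log p$, because then $d_C\ge n^{2|C|}$. For small $\gamma$, apply Theorem~\ref{unknown} with $\eps/2$.
\end{proof}

Theorem 4.2 of NH gives $P(Z=t\mid Y)\cprob1$ when only models of rank at most $s+wn/\log p$ are admitted, for a certain $w>0$. Lemma~\ref{large} removes this restriction.

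\begin{corollary}\label{trunc}
Assume Conditions \textup{4.1--4.5} of NH and $\|\beta_t^*\|^2=o(n\tau_1^2)$. For every $w>0$,
\[
P(\operatorname{rank}X_Z>s+wn/\log p\mid Y)\cprob0 .
\]
Hence Theorem \textup{4.2} of NH holds for the unrestricted posterior.
\end{corollary}

\section{Gaussian design}\label{gauss}

We now drop the assumption $s\log p=o(n)$. Let $X$ have independent $N(0,1)$ entries, independent of $\zeta$, and let $b=0$. Here $t$ is the support of $\beta^*$, and $s\ge1$ is an upper bound on $|t|$. The parameter set is
\[
\Theta(s,a)=\{\beta^*:\ |t|\le s,\ |\beta_i^*|\ge a\sigma_*\text{ for all }i\in t\},
\]
where $a>0$ may vary arbitrarily with $p$. Define
\[
n_1=\frac{2(\sqrt{\log p}+\sqrt{\log s})^2}{a^2},\qquad
n_2=\frac{2s\log(p/s)}{\log(1+sa^2)},\qquad
n_3=\frac{2s\log p}{\log(1+sa^2)} .
\]

\subsection{The minimax threshold}

The benchmark for the posterior is attained by comparing models in pairs. Fix $\eta\in(0,1)$. Put $h_0=0$ and
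\begin{equation}\label{hdef}
h_i=\log\binom pi+i\log(4/\eta)+\log\log p,\qquad i\ge1 .
\end{equation}
For $k_0\subset k$ with $|k|<n$, let
\[
\Psi(k\mid k_0)=\frac{(1-\eta)(n-|k|)}2\log\frac{\RSS_{k_0}}{\RSS_k}-h_{|k\setminus k_0|}.
\]
Say that $k$ beats $k'$ if $\Psi(k\mid k\cap k')>\Psi(k'\mid k\cap k')$. Among the models of size less than $n$, at most one beats all the others. Let $\hat t$ be that model, and let $\hat t=\emptyset$ if there is none. This selector does not use $s$, $a$ or $\sigma_*$.

\begin{theorem}\label{minimax}
Let $s=o(p)$ and $\eps\in(0,1)$.
\begin{enumerate}
\item[\textup{(i)}] If $n-s\ge(1+\eps)\max(n_1,n_2)$ and $\eta=\eps/10$, then $\sup_{\Theta(s,a)}P(\hat t\ne t)\to0$.
\item[\textup{(ii)}] If $n-s\le(1-\eps)\max(n_1,n_2)$, then $\liminf\sup_{\Theta(s,a)}P(\tilde t\ne t)\ge\eps/3$ for every selector $\tilde t$, even one that knows $s$, $a$ and $\sigma_*$.
\end{enumerate}
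\end{theorem}

For example, if $a=1$ and $s=\lfloor p^\vartheta\rfloor$ with $0<\vartheta<1$, the threshold is $(2/\vartheta-1)s$ to first order.

\subsection{The threshold of the posterior}

\begin{theorem}\label{post}
Let $s=o(n\wedge p)$ and $\eps,c\in(0,1)$. In parts \textup{(i)} and \textup{(iii)}, use model \eqref{work} with prior \textup{(B)} and $\tau_0^2\le1/\{n(n+p)\}$, where $\gamma$ is small enough in terms of $\eps$ and $c$. In these two parts, let $\beta^*\in\Theta(s,a)$ satisfy $\|\beta^*\|^2\le\sigma_*^2np^\gamma$.
\begin{enumerate}
\item[\textup{(i)}] If $n\ge(1+\eps)\max(n_1,n_3)$, then $P(Z=t\mid Y)\cprob1$.
\item[\textup{(ii)}] If $n\le(1-\eps)\max(n_1,n_3)$, then for any nonrandom $q$ and $\tau_0\le\tau_1$ with $\tau_0^2(n+p)\to0$, strong selection consistency fails either at $\beta^*=0$ or at $\beta^*=a\sigma_*1_t$ with $|t|=s$.
\item[\textup{(iii)}] If $|t|=s\le p^{1-c}$ and $n\ge(1+\eps)\max(n_1,n_2)$, then $P(Z=t\mid Y,|Z|=s)\cprob1$.
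\end{enumerate}
\end{theorem}

\begin{remark}
In part (ii) we have $1+sa^2=p^{o(1)}$, so both vectors satisfy the norm bound of part (i). The two parts thus give an exact threshold over the same class.
\end{remark}

\begin{remark}
The posterior attains the minimax threshold if $s=p^{o(1)}$, or if $n_1\ge n_3$. This covers fixed $s$ even when $p$ is exponential in $n$ or larger. If $s=\lfloor p^\vartheta\rfloor$ and $sa^2\to\infty$ with $sa^2=p^{o(1)}$, the posterior needs $1/(1-\vartheta)$ times the minimax sample size, and no tuning avoids this. The reason is that independent $Z_i$ must charge $2\log p$ for each covariate to keep out single false positives, while a set of $s$ covariates should cost only $2s\log(p/s)$. By part (iii), the loss disappears when the model size is known.
\end{remark}

\section{Discussion of the conditions}\label{disc}

Condition~\ref{c1} contains the requirement $\xi\to0$ of NH. Condition~\ref{c3} asks that the slab be wide enough for the true coefficients. It allows $\|b\|^2=o(\log p)$, where NH assume $\|b\|=O(1)$.

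If $X_k'X_k/n\ge\phi I$ for all $|k|\le(K+1)s$, then $\Gamma(K)\ge n\phi\min_{i\in t}\beta_i^{*2}/\sigma_*^2$, so Condition~\ref{c4} follows from a bound on the smallest coefficient. The margin can also be large when some inactive covariates are perfectly correlated.

To compare constants, take $L^2=n\le p^2$ and the parameters of NH, namely $q\asymp1/p$ and $n\tau_1^2\asymp p^{2+3\delta}$. Then $\lambda=(4+3\delta)\log p+O(1)$. For fixed $s$, Condition~\ref{c4} asks for a squared distance just above $(4+3\delta)\sigma_*^2|t\setminus k|\log p$, in place of $5(1+\delta)\sigma_*^2s\log p$. Priors (A) and (B) lower the constant $4+3\delta$ to any number above $2$.

Our $K$ is larger than the corresponding constant of NH, and we have not optimized it. It must, however, grow as $\lambda$ approaches $2\log p$. To see this, let $n=p$, $X_1=e_1$ and $X_i=e_1+e_i$ for $i\ge2$, where $e_1,\dots,e_n$ is the standard basis. Take $\sigma_*=1$ known, $b=0$, $\tau_0=0$, prior (A) with $\gamma\le1/2$, $t=\{1\}$ and $\beta_1^*=l\sqrt{2\log p}$ with $l=\lfloor1/(2\gamma)\rfloor$. For integer $K$ we have $\Gamma(K)=2l^2\log p/(K+1)$. Let $k$ consist of the $l$ indices $i\ge2$ with the largest $\zeta_i$. Then
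\[
\RSS_k-\RSS_t=\frac{(Y_1-\sum_{i\in k}\zeta_i)^2}{l+1}-\sum_{i\in k}\zeta_i^2=-(2l+o_P(1))\log p ,
\]
and \eqref{pr} gives $\PR(k,t)=p^{\,l-(1+3\gamma/2)(l-1)+o_P(1)}\to\infty$. So $K$ must be at least of order $\gamma^{-2}$.

\section{Conclusion}\label{concl}

Once the signal is measured by the identifiability margin, shrinking and diffusing priors need no more of it under correlation than any method needs under orthogonality. For Gaussian designs with $s=o(n\wedge p)$, they remain optimal at smaller sample sizes exactly when $\max(n_1,n_3)=(1+o(1))\max(n_1,n_2)$. We have not determined the threshold of the posterior when $n=O(s)$, although Theorem~\ref{minimax} covers that range. The results assume Gaussian errors, and they concern the exact posterior and an exhaustive selector. They make no claim about computing time.

\section{Proofs}\label{proofs}

After rescaling $Y$ and $\alpha_2$, we take $\sigma_*=1$. Inequalities are asserted for all large $p$. We often use $(\sum x_i)^\theta\le\sum x_i^\theta$ for $x_i\ge0$ and $0<\theta\le1$. Bounding error probabilities by such fractional moments is the method of Gallager (1965).

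\subsection{Posterior ratios and large models}

\begin{proof}[Proof of Lemma~\ref{basic}]
Since $\Sigma_A\ge I$, Hadamard's inequality gives
\[
\det\Sigma_t/\det\Sigma_A=\det(I+\tau^2X_B'\Sigma_A^{-1}X_B)\le(1+\tau_1^2L^2)^m .
\]
Since $\Sigma_A\le2I+\tau^2X_AX_A'$, we have $\Sigma_A^{-1}\ge(I-P_t)/2$. Together with $\tau^2\ge\tau_1^2/2$, this gives
\[
\det\Sigma_k/\det\Sigma_A=\det(I+\tau^2X_C'\Sigma_A^{-1}X_C)\ge4^{-l}d_C .
\]
The first claim follows from \eqref{pr}. The second follows from $I\le\Sigma_\emptyset\le(1+\xi)I$ and the identity
\begin{equation}\label{ridge}
R_k=\min_u\bigl\{(Y-X_ku)'\Sigma_\emptyset^{-1}(Y-X_ku)+\|u\|^2/\tau^2\bigr\}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large}]
We refine the usual prior mass argument [Ghosal, Ghosh and van der Vaart (2000)] by a small ball estimate. Let $f_k$ be the marginal density of $Y$ given $Z=k$, and let $f_*$ be the true density. The set $\mathcal G=\{y:\|(I-P_t)y\|^2\le2n\}$ has true probability tending to one.

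Let $k\supset C\in\mathcal C$. Choose an $M$-dimensional subspace that is orthogonal to the columns of $X_t$ and contains those of $(I-P_t)X_C$. Given $Z=k$ and $\sigma^2$, the projection of $Y$ on this subspace is Gaussian, and its covariance has determinant at least $\sigma^{2M}d_C$. The ball of radius $\sqrt{2n}$ in $\mathbb R^M$ has volume $(2\pi n)^{M/2}/\Gamma(M/2+1)$, where $\Gamma$ now denotes the Gamma function. The prior mean of $\sigma^{-M}$ is $\alpha_2^{-M/2}\Gamma(\alpha_1+M/2)/\Gamma(\alpha_1)$. Hence
\[
\int_{\mathcal G}f_k\le(c'n)^{M/2}d_C^{-1/2},\qquad c'=c'(\alpha_1,\alpha_2).
\]
Now use $\sum_{k\supset C}\rho^{|k|}\le\rho^Me^{\rho p}$, $|\mathcal C|\le(ep/M)^M$ and \eqref{pen}:
\[
E\left[1_{\mathcal G}(Y)\sum_{C\in\mathcal C}\sum_{k\supset C}\rho^{|k|}\frac{f_k(Y)}{f_*(Y)}\right]
\le e^{\rho p}\left(\frac{e\sqrt{c'n}}M\right)^Me^{-\delta\lambda M}\le e^{-\delta\lambda M/2}.
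\]
The last step uses $\sqrt n/M=O(\lambda)$, $\lambda\to\infty$ and $\rho p=o(M\lambda)$.

On the other hand, $R_t\le\|b+\zeta\|^2+2\|\beta_t^*\|^2/\tau_1^2=n+o_P(n)$ by Lemma~\ref{basic}, and $\det\Sigma_t\le(1+\xi)^n(1+\tau_1^2L^2)^s$. Every interval $[1,1+\eta]$ has positive prior mass for $\sigma^2$. Therefore
\[
\rho^sf_t(Y)/f_*(Y)\ge e^{-s\lambda/2-o_P(n)}=e^{-o_P(M\lambda)} .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trunc}]
The conditions of NH imply the following. The size $s$ is fixed, $X_t$ has full column rank, $\log p=o(n)$, $\|b\|=O(1)$, $\xi\to0$, $\tau_0/\tau_1\to0$ and $\rho\asymp1/p$. Also $\log(n\tau_1^2)\asymp\log(n\vee p)$ and $L^2\le n^2\tau_1^2$. Finally, for some constants $c',\nu>0$, the nonzero eigenvalues of $\tau_1^2X_k'X_k$ are at least $c'(n\vee p^2)$ whenever $|k|\le n/\{(2+\nu)\log p\}$. It follows that $\lambda\asymp\log(n\vee p)$ and that Condition~\ref{c1} holds.

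Take $M=\lfloor c''n/\lambda\rfloor\to\infty$, with $c''>0$ so small that $M\le wn/\log p$ and $s+M\le n/\{(2+\nu)\log p\}$. A model of rank greater than $s+wn/\log p$ contains a set $C\subset t^c$ of size $M$ for which $X_{t\cup C}$ has full column rank. Then $d_C\ge\{c'(n\vee p^2)\}^M$, so \eqref{pen} holds with a fixed positive $\delta$. Apply Lemma~\ref{large}.
\end{proof}

\subsection{Proof of Theorems \ref{fixed} and \ref{unknown}}

Let $\eta>0$ be small in terms of $\delta$ and $\eps$, and put $K=10\eta^{-3}$. In this subsection, the constants $c_1,c_2$ and those in $O(\cdot)$ are absolute. For Theorem~\ref{fixed}, let $\mathcal K$ consist of all models $k\ne t$. For Theorem~\ref{unknown}, let it consist of those with $l<\lfloor(c\wedge\eta)n/\lambda\rfloor$; the other models have vanishing posterior probability by Lemma~\ref{large}. It suffices to prove $\sum_{k\in\mathcal K}\PR(k,t)\cprob0$.

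We shall use the following bound. Let $U\sim N(0,\Omega)$ with $\Omega\le I$, and for each $k\ne t$ let $Q_k$ be a nonrandom projection of rank at most $j$. Then, with probability tending to one,
\begin{equation}\label{union}
\|Q_kU\|^2\le4j\lambda\qquad\text{for all }k\ne t .
\end{equation}
Indeed, $Ee^{\|Q_kU\|^2/4}\le2^{j/2}$, and at most $p^j\le e^{j\lambda/2}$ models have a given value of $j$.

\medskip\noindent\textit{Step 1: Reduction to least squares.}
A tilde on $X$, $Y$ or $\mu$ denotes multiplication by $\Sigma_\emptyset^{-1/2}$. Let $\tilde P_k$ be the projection onto the column space of $\tilde X_k$, and put
\[
\Delta(k)=\|(I-\tilde P_k)\tilde\mu\|^2\ge\|(I-P_k)\mu\|^2/(1+\xi).
\]
Let $\zeta^\circ\sim N(0,I-\Sigma_\emptyset^{-1})$ be independent of $\zeta$. Its covariance is at most $\xi I$, and
\[
\tilde Y=\tilde\mu+W+e,\qquad W=\Sigma_\emptyset^{-1/2}\zeta+\zeta^\circ\sim N(0,I),\qquad e=\Sigma_\emptyset^{-1/2}b-\zeta^\circ .
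\]
Define
\[
\Pi_k=\tilde P_{t\cup C}-\tilde P_k,\qquad F_C=\tilde P_{t\cup C}-\tilde P_t,\qquad D_k=\|\Pi_k(\tilde\mu+W)\|^2 .
\]
The projections $\Pi_k$ and $F_C$ have ranks at most $m$ and $l$. Also $\|\Pi_k\tilde\mu\|^2=\Delta(k)$ and $F_C\tilde\mu=0$.

By Condition~\ref{c4}, $\tilde X_t$ has full column rank and
\[
\operatorname{tr}(\tilde X_t'\tilde X_t)^{-1}=\sum_{i\in t}\frac{\beta_i^{*2}}{\Delta(t\setminus\{i\})}\le\frac{2\|\beta_t^*\|^2}\lambda .
\]
So the least squares coefficient $\hat\beta$ of $\tilde Y$ on $\tilde X_t$ satisfies $E\|\hat\beta-\beta_t^*\|^2\le2(1+\|b\|^2)\|\beta_t^*\|^2/\lambda$. By Condition~\ref{c3}, $\|\hat\beta\|^2/\tau^2=o_P(\lambda)$. Identity \eqref{ridge} now gives, uniformly in $k$,
\[
R_k-R_t\ge\|\Pi_k\tilde Y\|^2-\|F_C\tilde Y\|^2-o_P(\lambda).
\]
By \eqref{union}, with probability tending to one and uniformly in $k\ne t$, both $\|\Pi_kW\|^2$ and $\|F_CW\|^2$ are at most $4j\lambda$, while $\|\Pi_ke\|^2$ and $\|F_Ce\|^2$ are $o(j\lambda)$. Consequently
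\[
R_k-R_t\ge y_k-\eta j\lambda,\qquad y_k:=\min(D_k,8j\lambda)-\|F_CW\|^2,\qquad|y_k|\le8j\lambda .
\]

It follows that $\ell(R_k)/\ell(R_t)\le\exp\{-y_k/2+O(\eta j\lambda)\}$ for $k\in\mathcal K$. This is immediate for fixed $\sigma^2$. For Theorem~\ref{unknown}, note that $\ell$ is decreasing, that $2\alpha_2+R_t=n(1+o_P(1))$ by Lemma~\ref{basic}, and that $j\lambda\le2\eta n$ on $\mathcal K$. Then apply $\log(1+x)\ge x-x^2$ for $|x|\le1/2$.

Combine this with Lemma~\ref{basic} and Condition~\ref{c2}, and treat the cases $D_k\ge8j\lambda$ and $D_k<8j\lambda$ separately. With $\lambda_1=(1+c_1\eta)\lambda$ we obtain, with probability tending to one, for all $k\in\mathcal K$,
\begin{equation}\label{step1}
\PR(k,t)\le e^{-j\lambda}+(pe^{3\delta\lambda/4})^{-l}\exp\left\{\frac{\lambda_1m-D_k+\|F_CW\|^2}2\right\}.
\end{equation}
The terms $e^{-j\lambda}$ sum to $o(1)$.

\medskip\noindent\textit{Step 2: A lower bound that depends on $B$ only.}
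For $B\ne\emptyset$ we construct random variables $T_B$ and $N_k$ such that, with probability tending to one,
\begin{equation}\label{step2}
D_k+N_k^2\ge T_B-c_2\eta j\lambda\qquad\text{for all }k\not\supset t .
\end{equation}
Each $N_k$ will be either zero, or standard normal and independent of $\tilde P_{t\cup C}W$. The construction is in the spirit of greedy approximation [Jones (1992)].

Put $\omega=\eta^2\lambda$ and recall that $A=t\setminus B$. Let $C_B$ minimize $\Delta(A\cup C)+\omega|C|$ over all $C\subset t^c$. This set is nonrandom. Call $B$ \emph{regular} if $|C_B|\le Km$.

Suppose that $B$ is not regular. Then $\Delta(k)+\omega l\ge\omega Km$ for every $C$, and so
\[
D_k\ge\eta D_k\ge\eta\{\Delta(k)/2-\|\Pi_kW\|^2\}\ge5\lambda m-O(\eta j\lambda).
\]
Thus \eqref{step2} holds with $T_B=5\lambda m$ and $N_k=0$.

Suppose that $B$ is regular. Put
\[
r_B=(I-\tilde P_{A\cup C_B})\tilde\mu,\qquad r_k=(I-\tilde P_{k\cup C_B})\tilde\mu,\qquad Q_k=\tilde P_{k\cup C_B}-\tilde P_{A\cup C_B}.
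\]
Regularity gives $\|r_B\|^2\ge m\Gamma(K)/(1+\xi)$. The projection $Q_k$ has rank at most $l$, and $r_B-r_k=Q_k\tilde\mu$. By the minimality of $C_B$ and by \eqref{union},
\begin{equation}\label{near}
\|r_B-r_k\|^2=\|r_B\|^2-\|r_k\|^2\le\omega l,\qquad|(r_B-r_k)'W|\le2\eta j\lambda .
\end{equation}
Let $u_k$ be the unit vector in the direction of $(I-\tilde P_{t\cup C})r_k$, or zero if this vector vanishes. Put $N_k=u_k'W=u_k'(\tilde\mu+W)$. Since $\tilde P_kr_k=0$, the vector $r_k$ lies in the range of the projection $\Pi_k+u_ku_k'$. For $\kappa\in(0,1]$, expanding $\|(\Pi_k+u_ku_k')(\tilde\mu+W)-\kappa r_k\|^2\ge0$ and using $r_k'\tilde\mu=\|r_k\|^2$ gives
\[
D_k+N_k^2\ge(2\kappa-\kappa^2)\|r_k\|^2+2\kappa r_k'W .
\]
By \eqref{near}, inequality \eqref{step2} holds with
\[
T_B=(2\kappa-\kappa^2)\|r_B\|^2+2\kappa r_B'W .
\]
The value of $\kappa$ is chosen in Step 4.

\medskip\noindent\textit{Step 3: Separating the two sums.}
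Put $\lambda_2=\lambda_1+c_2\eta\lambda$. For each $C\subset t^c$, with $k=(t\setminus B)\cup C$, define
\[
G=\sum_{B\ne\emptyset}e^{(\lambda_2m-T_B)/2},\qquad
S_C=\sum_{B\ne\emptyset}e^{(\lambda_1m-D_k)/2},\qquad
\pi_k=\frac{e^{(\lambda_1m-D_k)/2}}{S_C}.
\]
By Jensen's inequality and \eqref{step2},
\[
S_C\exp\Bigl\{-\frac12\sum_B\pi_kN_k^2\Bigr\}\le S_C\sum_B\pi_ke^{-N_k^2/2}\le e^{c_2\eta\lambda l/2}G .
\]
Let $H_C=\|F_CW\|^2+\sum_B\pi_kN_k^2$. Sum \eqref{step1} over $k$, noting that $D_k=0$ when $B=\emptyset$. With probability tending to one,
\begin{equation}\label{product}
\sum_{k\in\mathcal K}\PR(k,t)\le o(1)+Ge^{H_\emptyset/2}+(1+G)V,\qquad
V=\sum_{C\ne\emptyset}(pe^{\delta\lambda/2})^{-l}e^{H_C/2}.
\end{equation}

For fixed $C$, the weights $\pi_k$ and the vector $F_CW$ are functions of $\tilde P_{t\cup C}W$. Given this vector, each $N_k$ is zero or standard normal. A second application of Jensen's inequality gives, for $0<\theta<1$,
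\[
Ee^{\theta H_C/2}\le E\Bigl[e^{\theta\|F_CW\|^2/2}\sum_B\pi_ke^{\theta N_k^2/2}\Bigr]\le(1-\theta)^{-(l+1)/2}.
\]
In particular $H_\emptyset=O_P(1)$. Take $\theta=1/(1+\delta/2)$, so that $p^{1-\theta}\le e^{\theta\delta\lambda/4}$. Then
\[
EV^\theta\le\sum_{l\ge1}\left(\frac{p^{1-\theta}e^{-\theta\delta\lambda/2}}{1-\theta}\right)^l\to0 .
\]
By \eqref{product}, it remains to prove $G\cprob0$.

\medskip\noindent\textit{Step 4: The sum over omitted sets.}
The sets $B$ that are not regular contribute at most $\sum_{m\ge1}s^me^{(\lambda_2-5\lambda)m/2}=o(1)$ to $G$. Let $G_0$ be the contribution of the regular sets. Put
\[
x=\sqrt{2\log s/\lambda}\le1,\qquad\alpha=\max(x,\eta),\qquad\kappa=1/(1+\alpha).
\]
Then $Ee^{-\alpha T_B/2}=\exp\{-\alpha\|r_B\|^2/(2+2\alpha)\}$, and hence
\[
EG_0^\alpha\le\sum_{m\ge1}\exp\left\{-\frac{\alpha m}{2(1+\alpha)}\left[\frac{\Gamma(K)}{1+\xi}-(1+\alpha)\Bigl(\lambda_2+\frac{2\log s}\alpha\Bigr)\right]\right\}.
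\]
Our choice of $\alpha$ satisfies
\begin{equation}\label{alpha}
(1+\alpha)(1+x^2/\alpha)\le(1+\eta)(1+x)^2 .
\end{equation}
Condition~\ref{c4} says that $\Gamma(K)\ge(1+\eps)(1+x)^2\lambda$. For small $\eta$, the bracket is therefore at least $\eps\lambda/4$. Thus $EG_0^\alpha\le\sum_{m\ge1}e^{-\eta\eps\lambda m/16}\to0$, which proves both theorems.\qed

\subsection{Upper bounds for the Gaussian design}

Beta distributed projections were combined with Gallager's method by Kowshik and Polyanskiy (2021) for a multiple access channel. The mixture representation in the next proof is the classical law of the multiple correlation coefficient [Fisher (1928)].

\begin{lemma}\label{moments}
Let $\eta\in(0,1)$ and $d=n-|t|\ge1$.
\begin{enumerate}
\item[\textup{(i)}] If $|k|<n$ and $0\le v\le(1-\eta)(n-|k|)/2$, then $E[(\RSS_A/\RSS_k)^v\mid X_t,Y]\le(2/\eta)^l$.
\item[\textup{(ii)}] If $m\ge1$ and $v\ge0$, then $E(\RSS_t/\RSS_A)^v\le(1+\|\beta_B^*\|^2)^{-dv/(d+2v)}$.
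\end{enumerate}
\end{lemma}

\begin{proof}
(i) Add the columns of $C$ one at a time. Each multiplies the residual sum of squares by an independent $\operatorname{Beta}(x,1/2)$ variable with $x\ge(n-|k|)/2\ge1/2$. Put $y=x-v\in[\eta x,x]$. For all $z>0$ we have $z/\sqrt{z+1/2}\le\Gamma(z+1/2)/\Gamma(z)\le\sqrt z$ [Wendel (1948)]. So the moment of order $-v$ of this Beta variable is
\[
\frac{\Gamma(x+1/2)}{\Gamma(x)}\,\frac{\Gamma(y)}{\Gamma(y+1/2)}\le\frac{\sqrt{x(y+1/2)}}y\le\frac2\eta .
\]

(ii) Put $g=(d+m)/2$, $z=\|\beta_B^*\|^2/(1+\|\beta_B^*\|^2)$ and $(x)_v=\Gamma(x+v)/\Gamma(x)$. Given $X_t$, the variable $\RSS_t\sim\chi_d^2$ is independent of $\RSS_A-\RSS_t$. The latter is noncentral $\chi_m^2$, and its noncentrality is distributed as $\|\beta_B^*\|^2\chi_{d+m}^2$. Hence $\RSS_t/\RSS_A$ is a mixture of $\operatorname{Beta}(d/2,m/2+i)$ laws with weights $(1-z)^g(g)_iz^i/i!$, $i\ge0$. Therefore
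\[
E\left(\frac{\RSS_t}{\RSS_A}\right)^v=\frac{(d/2)_v}{(g)_v}(1-z)^g\sum_{i\ge0}\frac{(g)_i^2}{(g+v)_i}\frac{z^i}{i!}.
\]
The first factor is at most one. Let $g_1=g^2/(g+v)$. Since $(g+i)^2\le(g_1+i)(g+v+i)$ for $i\ge0$, the series is at most $\sum_i(g_1)_iz^i/i!=(1-z)^{-g_1}$. Finally, $g-g_1=gv/(g+v)\ge dv/(d+2v)$.
\end{proof}

Put $g_m=m\log(es/m)$, so that $\binom{|t|}m\le e^{g_m}$.

\begin{lemma}\label{sum}
Let $s=o(p)$ and $\beta^*\in\Theta(s,a)$, and fix $\eta\in(0,1)$. Let $\mathcal K$ be a family of models of size less than $n$ that contains $t$, and let $0\le v_k\le(1-\eta)(n-|k|)/2$ for $k\in\mathcal K$. Suppose that $h_0=h_0'=0$ and
\begin{enumerate}
\item[\textup{(a)}] $\sum_{l\ge1}\binom pl(2/\eta)^le^{-h_l}\to0$;
\item[\textup{(b)}] $h_m'\ge\log\binom pm$ and $v_t\log(1+ma^2)\ge(1+2\eta)(\sqrt{h_m'}+\sqrt{g_m})^2$ for $1\le m\le s$.
\end{enumerate}
Then
\[
T:=\sum_{k\in\mathcal K,\,k\ne t}e^{h_m'-h_l}\left(\frac{\RSS_A}{\RSS_k}\right)^{v_k}\left(\frac{\RSS_t}{\RSS_A}\right)^{v_t}\cprob0 .
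\]
\end{lemma}

\begin{proof}
Let $T^{(B)}$ be the part of the sum with $t\setminus k=B$. By Lemma~\ref{moments}(i) and (a), $ET^{(\emptyset)}\to0$, and for $B\ne\emptyset$,
\[
E[T^{(B)}\mid X_t,Y]\le2e^{h_m'}(\RSS_t/\RSS_A)^{v_t}.
\]
Put $x=\sqrt{g_m/h_m'}\le1$ and $\alpha=\max(x,\eta)$. Apply Jensen's inequality and Lemma~\ref{moments}(ii) with $v=\alpha v_t\le\alpha d/2$. Then use \eqref{alpha} and (b):
\[
\sum_{|B|=m}E(T^{(B)})^\alpha\le2\exp\left\{g_m+\alpha h_m'-\frac{\alpha v_t}{1+\alpha}\log(1+ma^2)\right\}\le2e^{-\eta^2h_m'/2}.
\]
Since $h_m'\ge m\log(p/s)$, these bounds sum to $o(1)$ over $m\ge1$. As $\min(1,y)\le y^\alpha$ for $y\ge0$, we conclude that $E\min(1,T)\to0$.
\end{proof}

The next lemma reduces condition (b) to the endpoints $m=1$ and $m=s$.

\begin{lemma}\label{ends}
Let $s=o(p)$. Take either $\phi_m=\log(p/m)$ and $\bar n=n_2$, or $\phi_m=\log p$ and $\bar n=n_3$. Then
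\[
\max_{1\le m\le s}\frac{2(\sqrt{m\phi_m}+\sqrt{g_m})^2}{\log(1+ma^2)}\le(1+o(1))\max(n_1,\bar n).
\]
\end{lemma}

\begin{proof}
Fix $\nu\in(0,1)$ and put $u=\log(s/m)$. Then $g_m=m(1+u)$, $\phi_m\le\min(\log p,\phi_s+u)$ and $\phi_s\to\infty$. We consider three cases.

If $ma^2\le\nu$, then $\log(1+ma^2)\ge(1-\nu)ma^2$, and the ratio is at most $(1+o(1))n_1/(1-\nu)$.

If $u\le\sqrt{\phi_s}$, the numerator is at most $(2+o(1))m\phi_s$. Since $m/\log(1+ma^2)$ increases in $m$, the ratio is at most $(1+o(1))\bar n$.

If $ma^2>\nu$ and $u>\sqrt{\phi_s}$, the numerator is $O(se^{-u}u\phi_s)$, and
\[
\log(1+sa^2)\le u+\log(1+ma^2)\le\{1+u/\log(1+\nu)\}\log(1+ma^2).
\]
So the ratio is $O(u^2e^{-u})\bar n=o(\bar n)$. Since $\nu$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimax}\textup{(i)}]
Apply Lemma~\ref{sum} to all models of size less than $n$, with $v_k=(1-\eta)(n-|k|)/2$ and $h'=h$ from \eqref{hdef}. The sum in (a) is at most $1/\log p$. Uniformly in $m\le s$ we have $h_m=(1+o(1))m\log(p/m)$. So (b) follows from Lemma~\ref{ends} and $(1-\eta)(1+\eps)>1+2\eta$. The terms of $T$ are $\exp\{\Psi(k\mid A)-\Psi(t\mid A)\}$, so $T<1$ implies $\hat t=t$. The argument applies to every sequence $\beta^*\in\Theta(s,a)$, which gives uniformity.
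\end{proof}

\begin{proof}[Proof of Theorem~\ref{post}\textup{(i)} and \textup{(iii)}]
Put $\eta=\gamma/30$ and $M=\lceil\eta n\rceil$. With probability tending to one, $\|X\|_{\mathrm{op}}^2=O(n+p)$ and $n/2\le L^2=O(n+\log p)$. Hence $\xi=O(1/n)$ and $\lambda=(2+2\gamma+o(1))\log p$.

For $l\le M$, the determinant of $X_C'(I-P_t)X_C$ is a product of $l$ independent chi-squared variables, each with at least $n/2$ degrees of freedom. After division by $n$, each has a moment of order $-2/\gamma$ bounded by a constant $c_\gamma$. So the determinant is below $(np^{-\gamma})^l$ with probability at most $(c_\gamma p^{-2})^l$. By a union bound, with probability tending to one,
\[
d_C\ge n^{2l}\quad\text{and}\quad\rho^ld_C^{-1/2}\le p^{-(1+\gamma/2)l}\qquad\text{whenever }l\le M .
\]
Lemma~\ref{large}, applied conditionally on $X$ with $\delta=\gamma/10$, now disposes of all models with $l\ge M$.

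The least squares estimator in model $t$ has $E\|\hat\beta\|^2=\|\beta^*\|^2+|t|/(n-|t|-1)=O(\tau_1^2)$. By Lemma~\ref{basic}, $R_t\le\RSS_t+O_P(1)$ and $R_k\ge\RSS_k/(1+\xi)$. Also $\RSS_t=n(1+o_P(1))$. Thus, uniformly over $l<M$,
\begin{equation}\label{gpr}
\PR(k,t)\le O_P(1)\,p^{(1+2\gamma)m}(2p^{-1-\gamma/2})^l\,(\RSS_t/\RSS_k)^{n/2+\alpha_1}.
\end{equation}
Let $v=(1-3\eta)n/2$ and $\theta=v/(n/2+\alpha_1)\in[1-4\eta,1]$. Since $|k|\le2\eta n$, the choice $v_k=v$ is allowed in Lemma~\ref{sum}.

For (i), take $h_m'=(1+2\gamma)m\log p$ and $h_l=(1+\gamma/4)l\log p$. By \eqref{gpr}, the sum of $\PR(k,t)^\theta$ over $k\ne t$ with $l<M$ is at most $O_P(1)T$. Condition (a) is clear, and (b) follows from Lemma~\ref{ends} with $\bar n=n_3$ when $\gamma$ is small.

For (iii), only models with $l=m\le s$ occur, and the powers of $p$ and $2$ in \eqref{gpr} are together at most $p^{2\gamma m}$. Take $h_l=\log\binom pl+\gamma l\log p$ and $h_m'=h_m+2\gamma m\log p$. Then (a) holds, and $h_m'\le(1+3\gamma/c+o(1))m\log(p/m)$. So (b) follows from Lemma~\ref{ends} with $\bar n=n_2$ when $\gamma$ is small.
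\end{proof}

\subsection{Lower bounds for the Gaussian design}

\begin{lemma}\label{swap}
Let $s=o(p)$, $\log p=o(n)$ and $n\le(1-\eps)n_1$. If $t$ is uniform among the models of size $s$ and $\beta^*=a1_t$, then every selector errs with probability tending to one.
\end{lemma}

\begin{proof}
The Bayes selector minimizes $\|Y-aX1_k\|^2$ over $|k|=s$. Given $\zeta$, the variables $z_i=X_i'\zeta/\|\zeta\|$ are independent standard normal, and are independent of the components of the columns orthogonal to $\zeta$. Let $i_1$ minimize $z_i$ over $t$, and let $i_2$ maximize it over $t^c$. Then $z_{i_2}-z_{i_1}=(1+o_P(1))a\sqrt{n_1}$ and $\|X_{i_1}-X_{i_2}\|^2=(2+o_P(1))n$. Replacing $i_1$ by $i_2$ in $t$ changes the criterion by
\[
a^2\|X_{i_1}-X_{i_2}\|^2-2a\|\zeta\|(z_{i_2}-z_{i_1})=2a^2\sqrt n\,\{\sqrt n-(1+o_P(1))\sqrt{n_1}\}.
\]
This is negative with probability tending to one.
\end{proof}

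\begin{proof}[Proof of Theorem~\ref{minimax}\textup{(ii)}]
Put $d=n-s$ and $S=sa^2$. Passing to subsequences, we may assume that one of the following two cases holds throughout.

\textit{Case 1: $d\le(1-\eps/2)n_2$.} We use Fano's inequality as in Wang, Wainwright and Ramchandran (2010), but with continuous coefficients, which use up $s$ degrees of freedom. Extra observations can be ignored, so we may assume $d\ge0$. Choose $\nu>0$ with $(1+\nu)^2(1-\eps/2)\le1-\eps/3$, and put $S_1=(1+\nu)^2S$. Let $t$ be uniform among the models of size $s$, with coefficients independent and uniform on $[a,(1+\nu)a]$.

Write $\mathsf h$ for differential entropy. Each $Y_i$ has variance at most $1+S_1$, so $\mathsf h(Y\mid X)\le\frac n2\log\{2\pi e(1+S_1)\}$. Also $\mathsf h(Y\mid X,t)\ge\frac n2\log(2\pi e)$. Splitting $Y$ into $(I-P_t)Y$ and $P_tY$, and dropping the noise from the latter, gives the second bound
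\[
\mathsf h(Y\mid X,t)\ge\tfrac d2\log(2\pi e)+s\log(\nu a)+\tfrac12E\log\det(X_t'X_t).
\]
Here $E\log\det(X_t'X_t)\ge\sum_{i=1}^sE\log\chi_i^2\ge s\log s-O(s)$. Use the first bound on $\mathsf h(Y\mid X,t)$ if $S\le1$, and the second if $S>1$. In both cases the mutual information satisfies
\[
I(t;Y\mid X)\le\tfrac d2\log(1+S_1)+O(s)\le(1-\eps/3)s\log(p/s)+O(s),
\]
where we used $\log(1+S_1)\le(1+\nu)^2\log(1+S)$. Since $\log\binom ps\ge s\log(p/s)$ and $p/s\to\infty$, Fano's inequality gives an error probability of at least $\eps/3-o(1)$.

\textit{Case 2: $(1-\eps/2)n_2<d\le(1-\eps)n_1$.} Here $2\log(p/s)/a^2\le n_2\le(1-\eps/2)n_1$, which forces $\log s\ge(\eps/4)^2\log p$. The inequality $n_2\le n_1$ also gives $S/\log(1+S)\le4\log p$. Hence $\log(1+S)\le\log p$ and $d\ge n_2/2\ge s/\log p$. With $s'=\lceil s/(\log p)^2\rceil$ it follows that
\[
s'=o(d),\qquad\log p=o(d),\qquad\log s'=(1+o(1))\log s .
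\]
Fix a set $J$ of $s-s'$ covariates, and give them independent $N(0,r^2)$ coefficients. Let the remaining coefficients be $a1_{t'}$, where $t'$ is uniform among the subsets of $J^c$ of size $s'$. Let $r\to\infty$ with everything else fixed. The prior mass of $\Theta(s,a)$ tends to one. Given $(X,t')$, the vector $P_JY$ is independent of $(I-P_J)Y$, and its laws for different $t'$ merge in total variation.

The minimax error is therefore at least the Bayes error for recovering $t'$ from $X$ and $(I-P_J)Y$. Given $X_J$, this is the problem of Lemma~\ref{swap} with $d+s'$ observations, $p-|J|$ covariates and sparsity $s'$. Its value of $n_1$ is $1+o(1)$ times the original one, so the error tends to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{post}\textup{(ii)}]
Pass to a subsequence along which $S=sa^2$ converges in $[0,\infty]$, and $s$ is constant or tends to infinity. Along a further subsequence, one of the following holds:
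\[
\text{(I)}\ \ a\to0\text{ and }n\le(1-\eps/2)n_1;\qquad
\text{(II)}\ \ \lim S>0\text{ and }n\le(1-\eps/2)n_3 .
\]
Indeed, if $S\to0$, then $a\to0$ and $n_3\le(1+o(1))n_1$. If $S\to\infty$, or if $s$ is constant, then $n_1\le(1+o(1))n_3$. In the remaining case both $a\to0$ and $\lim S>0$.

In case (I), apply Lemma~\ref{swap} with $\lfloor(1-\eps/2)n_1\rfloor\ge n$ observations. This number is of larger order than $\log p$ because $a\to0$. So the posterior mode is inconsistent at $a1_t$. By symmetry, the choice of $t$ is irrelevant.

In case (II), suppose that the posterior is strongly selection consistent at $\beta^*=0$. Since $R_{\{i\}}\le R_\emptyset$, we have $\PR(\{i\},\emptyset)\ge\rho(1+\tau^2\|X_i\|^2)^{-1/2}$. With probability tending to one, at least $p/2$ columns have $\|X_i\|^2\le2n$. Consistency at zero therefore forces
\[
\rho(1+2n\tau^2)^{-1/2}\le2/p .
\]
Now let $\beta^*=a1_t$. Because $s=o(n)$ and $\xi\cprob0$, we have $X_t'\Sigma_\emptyset^{-1}X_t\ge(n/2)I$ with probability tending to one. On this event,
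\[
\rho^s(\det\Sigma_\emptyset/\det\Sigma_t)^{1/2}\le\rho^s(1+n\tau^2/2)^{-s/2}\le(4/p)^s .
\]
Moreover, $R_\emptyset\le\|Y\|^2=n(1+S)(1+o_P(1))$ and $R_t\ge\RSS_t/(1+\xi)=n(1+o_P(1))$. Hence
\[
\log\frac{P(Z=t\mid Y)}{P(Z=\emptyset\mid Y)}\le-s\log\frac p4+(1+o_P(1))\frac n2\log(1+S)\le-\Bigl(\frac\eps2-o_P(1)\Bigr)s\log p .
\]
Thus $P(Z=t\mid Y)\cprob0$ along the subsequence.
\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Arias-Castro, E. and Lounici, K. (2014). Estimation and variable selection with exponential weights. \textit{Electron. J. Stat.} \textbf{8}.

Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. \textit{Ann. Statist.} \textbf{46}.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \textit{Ann. Statist.} \textbf{43}.

Fisher, R. A. (1928). The general sampling distribution of the multiple correlation coefficient. \textit{Proc. Roy. Soc. London Ser. A} \textbf{121}.

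Gallager, R. G. (1965). A simple derivation of the coding theorem and some applications. \textit{IEEE Trans. Inform. Theory} \textbf{11}.

Gao, M. and Aragam, B. (2025). Optimality and computational barriers in variable selection under dependence. arXiv:2510.03990.

Genovese, C. R., Jin, J., Wasserman, L. and Yao, Z. (2012). A comparison of the lasso and marginal regression. \textit{J. Mach. Learn. Res.} \textbf{13}.

George, E. I. and McCulloch, R. E. (1993). Variable selection via Gibbs sampling. \textit{J. Amer. Statist. Assoc.} \textbf{88}.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \textit{Ann. Statist.} \textbf{28}.

Guo, Y., Zhu, Z. and Fan, J. (2020). Best subset selection is robust against design dependence. arXiv:2007.01478.

Jiang, B. and Sun, Q. (2019). Bayesian high-dimensional linear regression with generic spike-and-slab priors. arXiv:1912.08993.

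Jin, Y., Kim, Y.-H. and Rao, B. D. (2011). Limits on support recovery of sparse signals via multiple-access communication techniques. \textit{IEEE Trans. Inform. Theory} \textbf{57}.

Jones, L. K. (1992). A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. \textit{Ann. Statist.} \textbf{20}.

Kowshik, S. S. and Polyanskiy, Y. (2021). Fundamental limits of many-user MAC with finite payloads and fading. \textit{IEEE Trans. Inform. Theory} \textbf{67}.

Narisetty, N. N. and He, X. (2014). Bayesian variable selection with shrinking and diffusing priors. \textit{Ann. Statist.} \textbf{42} 789--817.

Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. \textit{IEEE Trans. Inform. Theory} \textbf{66}.

Rahnama Rad, K. (2011). Nearly sharp sufficient conditions on exact sparsity pattern recovery. \textit{IEEE Trans. Inform. Theory} \textbf{57}.

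Rognon-Vael, P., Rossell, D. and Zwiernik, P. (2025). Improving variable selection properties with data integration and transfer learning. arXiv:2502.15584.

Rossell, D. (2022). Concentration of posterior model probabilities and normalized $L_0$ criteria. \textit{Bayesian Anal.} \textbf{17}.

Roy, S., Tewari, A. and Zhu, Z. (2022). High-dimensional variable selection with heterogeneous signals: A precise asymptotic perspective. arXiv:2201.01508.

Roy, S., Tewari, A. and Zhu, Z. (2023). Understanding best subset selection: A tale of two c(omplex)ities. arXiv:2301.06259.

Scarlett, J. and Cevher, V. (2017). Limits on support recovery with probabilistic models: An information-theoretic framework. \textit{IEEE Trans. Inform. Theory} \textbf{63}.

Shen, X., Pan, W. and Zhu, Y. (2012). Likelihood-based selection and sharp parameter estimation. \textit{J. Amer. Statist. Assoc.} \textbf{107}.

Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \textit{IEEE Trans. Inform. Theory} \textbf{55}.

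Wang, W., Wainwright, M. J. and Ramchandran, K. (2010). Information-theoretic limits on sparse signal recovery: Dense versus sparse measurement matrices. \textit{IEEE Trans. Inform. Theory} \textbf{56}.

Wendel, J. G. (1948). Note on the gamma function. \textit{Amer. Math. Monthly} \textbf{55}.

Yang, Y., Wainwright, M. J. and Jordan, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. \textit{Ann. Statist.} \textbf{44}.

\endgroup
\end{document}
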